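# Real-time quantum dynamics from classical loops: The number of states needed with and without an observer closing the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1946 Dmitriev and Dynkin showed that the number of states of a Markov process limits how long it can oscillate. In 2017 Realpe-Gómez proposed that quantum dynamics arises when an observer closes a classical process into a loop. His loop gives imaginary-time dynamics, and real time is reached through a further, postulated coupling. Here we show that the loop alone, with non-negative weights, approximates real-time evolution under any time-independent finite-dimensional Hamiltonian, and we determine the cost. (i) To follow a pure state of energy uncertainty $\Delta E$ for a time $\tau$ with infidelity $\epsilon$, a loop needs $\tau\Delta E/\sqrt\epsilon$ states, up to absolute constants. (ii) If the loop is opened into a Markov chain, a $d$-level system with badly approximable spectrum needs $\min\{\tau^2/\epsilon,(\tau/\epsilon)^{2-2/d}\}$ states, up to constants. The same exponents hold for almost every spectrum. Closing the loop can therefore reduce the number of states to its square root. The main step is a general limit: a loop with $N$ states cannot change its output substantially at more than $O(N)$ consecutive, equally spaced times, whatever its rates and weights.

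> *"Can a quantum system be probabilistically simulated by a classical (probabilistic, I'd assume) universal computer?"*
> R. P. Feynman, Ref. [1]

## I. Introduction

A closed quantum system obeys the von Neumann equation, which for $\hbar=1$ reads
$$i\,\partial_t\rho=[H,\rho].\tag{1}$$
Realpe-Gómez [2] proposed to obtain it from classical probability in two steps. First, an experiment is modeled as a cycle of non-negative factors. The factors of the external system have the form $I-J\Delta t$, and one more factor, which represents the observer, joins the final state to the initial one. This leads to the imaginary-time equation $\partial_tP=[J,P]$. Second, two copies of this equation are coupled by exchanging terms, which gives Eq. (1).

Only the first step is a statement about classical probability. The coupled matrices can acquire negative entries, and later work presents the coupling as a hypothesis rather than a rigorous derivation [3, 4]. Three questions remain. Can a cycle with non-negative factors produce real-time evolution by itself? How many states does it need? Does the observer's factor achieve anything that an ordinary Markov chain cannot?

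We answer these questions for time-independent Hamiltonians. Let $N_{\rm ring}$ and $N_{\rm chain}$ be the least numbers of states with which a cycle and an open chain, respectively, follow a pure solution of Eq. (1) up to time $\tau$ with infidelity $\epsilon$. Under the hypotheses of Theorems 2 and 3 we prove
$$N_{\rm ring}\asymp\frac{\tau\,\Delta E}{\sqrt\epsilon},\qquad 
N_{\rm chain}\asymp\min\Big\{\frac{\tau^2}{\epsilon},\Big(\frac{\tau}{\epsilon}\Big)^{2-2/d}\Big\}.\tag{2}$$
Here $\asymp$ means equality up to constant factors. No sign condition is imposed on $H$, and no coupling between sub-observers is used.

## II. Overview and related work

Section III defines the models. Section IV states three properties of non-negative factors, which are proved in the Appendix. Section V treats closed loops, Sec. VI treats open chains, and Sec. VII discusses the scope of the results.

Hardy [5] showed that an exact hidden-variable model of a qubit needs infinitely many states. Montina [6] showed that an exact Markovian model of a $d$-level system needs $2d-2$ continuous variables. These results do not give the cost of a finite accuracy over a finite time.

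The closest quantitative results concern Markov processes that conserve probability. Dmitriev and Dynkin [7] constrained their complex eigenvalues, and Barato and Seifert [8] studied the coherence of their oscillations. Baumann and Linnhoff-Popien [9] recently bounded how many rhythms one network can sustain. Aldous and Shepp [10] proved that a passage time through $N$ states has relative variance at least $1/N$. Woods *et al.* [11] showed that quantum clocks beat classical ones essentially quadratically.

For chains, the term $\tau^2/\epsilon$ in Eq. (2) and the case $d=2$ are versions of these known laws. To our knowledge the exponent $2-2/d$ for $d\ge3$ is new, as is the lower bound for loops. The latter does not follow from the results above, because reweighting by the observer lets a loop beat the chain bound.

Several tools are borrowed. Selecting among computation paths with exponentially different weights is familiar from Freivalds [12] and from the study of postselection [13]. We use the steepest-increase theorem, conjectured by O'Cinneide [14] and proved by Yao [15] (see also Ref. [16]). We also use Turán's second main theorem [17], a determinant identity from the theory of Markov loops [18], and Minkowski's second theorem [19].

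## III. The big picture

### A. Rings and chains

A **ring** with $N$ states consists of

1. a real $N\times N$ matrix $L$ with non-negative off-diagonal entries;
2. finitely many entrywise non-negative $N\times N$ matrices $O_b$, one for each reading $b$ of the observer.

If the loop is closed at time $t$, reading $b$ has probability
$$p_b(t)=\frac{Z_b(t)}{Z(t)},\qquad Z_b(t)=\mathrm{Tr}\big[e^{tL}O_b\big],\qquad Z(t)=\sum_bZ_b(t).\tag{3}$$
We assume $Z(t)>0$. This is the continuous-time limit of the cyclic factor graph of Ref. [2], with $L=-J$ and observer's factor $O=\sum_bO_b$. Neither $L$ nor $O_b$ depends on $t$, so the model has no external clock.

A **chain** is a ring in which the rows of $L$ sum to zero and $O_{yx}=\pi_0(x)$ for a probability vector $\pi_0$. Then $Z=1$. The model is a Markov process $X_t$ with initial law $\pi_0$, and $b$ is a possibly noisy reading of $(X_0,X_t)$.

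To compare with quantum theory, we attach a fixed density matrix $\sigma_b$ to each reading and set $\hat\rho_t=\sum_bp_b(t)\sigma_b$. Let $\rho_t=|\psi_t\rangle\langle\psi_t|$ solve Eq. (1). The model **follows** $\rho_t$ up to time $\tau$ with error $\epsilon$ if
$$\langle\psi_t|\hat\rho_t|\psi_t\rangle\ge1-\epsilon\qquad(0\le t\le\tau).\tag{4}$$
All Born probabilities are then reproduced within $\sqrt\epsilon$. We define $N_{\rm ring}$ and $N_{\rm chain}$ as the least $N$ for which Eq. (4) can be met.

### B. Why the loop matters

A chain keeps time by jumping, so it accumulates Poisson noise. A ring has a second mechanism. Its states can decay at different rates, so that they take turns dominating Eq. (3) without any jump.

A general ring can mix the two mechanisms, and exponentially many families of paths can compete for dominance. We will show that changes of output force the dominant growth rate upward. Each rise must be supplied by states not used before, which limits the number of changes.

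## IV. Factors recast as sums over paths

Give each continuous-time path the weight $\exp(\int L_{X_sX_s}ds)$, multiplied by $L_{xy}$ for each jump $x\to y$. The entries of $e^{tL}$ are the total weights of paths with given endpoints.

For a set $S$ of states, let $L_S$ be the corresponding principal submatrix, and let $F_S(t)$ be $e^{tL_S}$ padded with zeros. It collects the paths that stay in $S$. For $y\in S$, the matrix
$$F^y_S(t)=F_S(t)-F_{S\setminus y}(t)$$
collects those that also visit $y$. Both matrices are non-negative and increase with $S$. Write
$$Z_{S,b}=\mathrm{Tr}[F_SO_b],\quad Z_S=\mathrm{Tr}[F_SO],\quad Z_S^y=\mathrm{Tr}[F^y_SO],\quad k^y_S=\mathrm{Tr}\,F^y_S .$$
Let $\mu(S)$ be the largest real part of an eigenvalue of $L_S$. By the Perron–Frobenius theorem, $\mu(S)$ is non-decreasing in $S$. In the following lemmas $n=|S|\ge1$.

**Lemma 1 (limited growth).** *For $0<s\le t$, entrywise,*
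$$F_S(t)\le(t/s)^{n}e^{\mu(S)(t-s)}F_S(s),\qquad F^y_S(t)\le(t/s)^{2n}e^{\mu(S)(t-s)}F^y_S(s).$$

**Lemma 2 (weight of closed paths).** *For $t\ge0$,*
$$(32e)^{-n}e^{\mu(S)t}\le\mathrm{Tr}\,F_S(t)\le n\,e^{\mu(S)t}.$$

**Lemma 3 (inserting closed paths).** *For $y\in S$ and $t,w\ge0$,*
$$Z^y_S(t+w)\ge Z^y_S(t)\,F_S(w)_{yy},\tag{5}$$
$$t\,Z^y_S(t)\ge\int_0^tk^y_S(u)\,Z^y_S(t-u)\,du.\tag{6}$$

## V. Closed loops

### A. How often a ring can change its output

**Theorem 1.** *Let $0<\delta<1$ and $h>0$, and let $K$ be a positive integer. Suppose that a ring with $N$ states satisfies*
$$\tfrac12\sum_b\big|p_b(jh)-p_b((j-1)h)\big|\ge\delta\qquad(K<j\le2K).$$
*Then*
$$K\le\frac{32}{\delta}\Big(10+\ln\frac2\delta\Big)N.$$

*Proof.* Rescale time so that $h=1$. Put $\eta=\delta/2$ and $\Lambda=10+\ln(1/\eta)$. Assume for contradiction that
$$K>16\Lambda N/\eta.\tag{7}$$

*Step 1: a change of output costs weight.* Let $t\in(K,2K]$ be an integer, and let $S$ satisfy $Z_S(t)\ge(1-\eta)Z(t)$. We claim that
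$$\ln Z(t)-\ln Z(t-1)\le\mu(S)-3\eta/4.\tag{8}$$
By Eq. (7), $(t/(t-1))^N\le e^{N/K}\le e^{\eta/4}$. Put $\tilde p_b=Z_{S,b}(t)/Z(t)$. Then $\tilde p_b\le p_b(t)$, and Lemma 1 gives
$$\tilde p_b\le\chi\,p_b(t-1),\qquad \chi=e^{\mu(S)+\eta/4}\,Z(t-1)/Z(t).$$
Summing over $b$ yields
$$1-\eta\le\max\{1,\chi\}\sum_b\min\{p_b(t),p_b(t-1)\}\le\max\{1,\chi\}(1-2\eta).$$
Hence $\chi\ge(1-\eta)/(1-2\eta)\ge e^{\eta}$, which is Eq. (8).

*Step 2: discarding states of little weight.* Fix a set $B$ and a time $t$. Start with $S$ equal to the set of all states. As long as some $y\in S\setminus B$ satisfies
$$Z_S^y(t)<\eta\,2^{-|S\setminus B|}Z(t),$$
remove the first such $y$ from $S$. Call the final set $S(B,t)$.

The total weight lost is at most $\eta Z(t)\sum_{n\ge1}2^{-n}=\eta Z(t)$. So $S(B,t)$ is non-empty, contains $B$, and meets the weight condition of Step 1.

*Step 3: dividing time into stages.* Put $S_0=\emptyset$, $t_1=K$ and $S_1=S(\emptyset,t_1)$. Given $t_i$ and $S_i$, write $\mu_i=\mu(S_i)$. Let $t_{i+1}$ be the first integer $t\in(t_i,2K]$ with
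$$\mu\big(S(S_i,t)\big)>\mu_i+\eta/4,$$
and put $S_{i+1}=S(S_i,t_{i+1})$. If there is no such $t$, put $t_{i+1}=2K+1$ and stop.

The sets $A_i=S_i\setminus S_{i-1}$ are non-empty and disjoint. The stopping rule of Step 2 gives
$$Z^y_{S_i}(t_i)\ge\eta\,2^{-|A_i|}Z(t_i)\qquad(y\in A_i).\tag{9}$$
Let $w_i=t_{i+1}-1-t_i$. Applying Eq. (8) to $S(S_i,t)$ at each integer $t$ with $t_i<t<t_{i+1}$ gives
$$Z(t_i+w_i)\le e^{(\mu_i-\eta/2)w_i}Z(t_i).\tag{10}$$

*Step 4: the new states carry the new growth rate.* We claim that
$$\mu(A_i)\ge\mu_i-\eta/4.\tag{11}$$
For $i=1$ this holds because $A_1=S_1$. For $i>1$ put $\bar\mu=\max\{\mu(A_i),\mu_{i-1}\}$.

Take $y\in S_{i-1}$. Then $y\in A_l$ for some $l<i$, and $\mu_l\le\bar\mu$. For $0\le w\le K/2$ we have $t_l/(t_l-w)\le2$. Lemma 1 and Eq. (9) therefore give
$$Z^y_{S_i}(t_l-w)\ge Z^y_{S_l}(t_l-w)\ge\eta\,8^{-N}e^{-\bar\mu w}Z(t_l).$$
Insert this in Eq. (6) for the set $S_i$ at time $t_l$. The left side of Eq. (6) is at most $2KZ(t_l)$, so
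$$\int_0^{K/2}k^y_{S_i}(w)\,e^{-\bar\mu w}\,dw\le2K\,8^N/\eta.\tag{12}$$

A closed path in $S_i$ either stays in $A_i$ or visits $S_{i-1}$. Thus
$$\mathrm{Tr}\,F_{S_i}(w)\le\mathrm{Tr}\,F_{A_i}(w)+\sum_{y\in S_{i-1}}k^y_{S_i}(w).$$
Multiply by $e^{-\bar\mu w}$ and integrate. Lemma 2 and Eq. (12) give
$$(32e)^{-N}\int_0^{K/2}e^{(\mu_i-\bar\mu)w}dw\le\frac{NK}{2}+\frac{2NK8^N}{\eta}\le\frac{3NK8^N}{\eta}.$$
If $\mu_i-\bar\mu>\eta/4$, the integral is at least $(K/4)e^{\eta K/16}$. Then
$$\eta K/16\le\ln(12N)+N\ln(256e)+\ln(1/\eta)\le\Lambda N,$$
contrary to Eq. (7). So $\bar\mu\ge\mu_i-\eta/4>\mu_{i-1}$, which proves Eq. (11).

*Step 5: the length of a stage.* Let $n=|A_i|$. By Lemma 2 and $n\le2^n$, some $y\in A_i$ has
$$F_{S_i}(w_i)_{yy}\ge F_{A_i}(w_i)_{yy}\ge(64e)^{-n}e^{\mu(A_i)w_i}.$$
Equations (5), (9) and (11) now give
$$Z(t_i+w_i)\ge\eta\,(128e)^{-n}e^{(\mu_i-\eta/4)w_i}Z(t_i)\ge e^{-\Lambda n}e^{(\mu_i-\eta/4)w_i}Z(t_i).$$
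Comparison with Eq. (10) shows that $w_i\le4\Lambda n/\eta$. Hence $t_{i+1}-t_i\le5\Lambda|A_i|/\eta$.

Since the $A_i$ are disjoint, summing over the stages gives $K+1\le5\Lambda N/\eta$. This contradicts Eq. (7). ∎

**Remark:** If $L$ has real spectrum, a linear bound on the oscillations of a single probability follows by counting zeros of exponential polynomials. Theorem 1 also covers irreversible generators, whose eigenvalues can have arbitrarily large imaginary parts.

### B. The cost of real-time dynamics

Let $\Delta E>0$ be the standard deviation of $H$ in $\psi_0$. Let $W$ be the difference between the largest and smallest eigenvalues of $H$.

**Theorem 2.** *For every finite-dimensional $H$, every $\tau>0$ and every $0<\epsilon\le\Delta E^2/(2W^2)$,*
$$\frac{\tau\Delta E}{6500\sqrt\epsilon}\le N_{\rm ring}\le\frac{\tau\Delta E}{2\sqrt\epsilon}+1.$$

*Proof.* Write $\psi_0=\sum_ja_j|j\rangle$ in an energy eigenbasis. Then
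$$1-|\langle\psi_t|\psi_{t+s}\rangle|^2=\sum_{j,k}|a_j|^2|a_k|^2\big[1-\cos\big((E_j-E_k)s\big)\big].\tag{13}$$
This is at most $s^2\Delta E^2$. If $|s|W\le\pi$, it is at least $4s^2\Delta E^2/\pi^2$.

*Upper bound.* Let $n=\lfloor\tau\Delta E/(2\sqrt\epsilon)\rfloor+1$, and put $s_j=(j-\frac12)\tau/n$ for $1\le j\le n$. For $\beta>0$ choose
$$L=-\beta\,\mathrm{diag}(\tau-s_j),\qquad O_j=e^{-\beta s_j^2/2}\,e_je_j^T,\qquad\sigma_j=\rho_{s_j},\tag{14}$$
where $e_j$ is the $j$th coordinate vector. Then $p_j(t)\propto e^{-\beta(t-s_j)^2/2}$. For $0\le t\le\tau$,
$$\frac\beta2\sum_jp_j(t)\,(t-s_j)^2=-\sum_jp_j(t)\ln p_j(t)-\ln\sum_je^{-\beta(t-s_j)^2/2}\le\ln n+\frac\beta2\Big(\frac\tau{2n}\Big)^2.$$
By Eq. (13), the error is at most $\Delta E^2[(\tau/2n)^2+2\beta^{-1}\ln n]$. This is below $\epsilon$ for large $\beta$.

*Lower bound.* Put $h=\pi\sqrt{2\epsilon}/\Delta E$, so that $hW\le\pi$. Equation (13) gives $1-|\langle\psi_t|\psi_{t+h}\rangle|\ge4\epsilon$. The largest eigenvalue of $\rho_t+\rho_{t+h}$ is $1+|\langle\psi_t|\psi_{t+h}\rangle|$. Every $\sigma_b$ therefore satisfies
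$$(1-\mathrm{Tr}\,\sigma_b\rho_t)+(1-\mathrm{Tr}\,\sigma_b\rho_{t+h})\ge4\epsilon.$$
Multiply by $\min\{p_b(t),p_b(t+h)\}$, sum over $b$, and use Eq. (4) at both times. This gives
$$\sum_b\min\{p_b(t),p_b(t+h)\}\le\tfrac12\qquad(0\le t\le\tau-h).$$
Theorem 1 with $\delta=1/2$ yields $\lfloor\tau/2h\rfloor\le729N$. Hence $N\ge\tau/(1460h)$, and $1460\pi\sqrt2<6500$. ∎

**Remark:** With one extra absorbing state, the matrix $L$ in Eq. (14) becomes an ordinary Markov generator. The observer's factor then keeps only the runs that end in the state in which they began.

## VI. Open chains

Let $H$ have eigenvalues $E_0<\dots<E_{d-1}$ on $\mathbb C^d$, with $d\ge2$, and suppose all amplitudes $a_j$ are non-zero. Put $\omega_j=E_j-E_0$, and choose the unit of time so that $\omega_1=2\pi$. Let $m=d-2$ and $\alpha=(\omega_2,\dots,\omega_{d-1})/2\pi$.

The spectrum is **badly approximable** if, for some $c_0>0$,
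$$\mathrm{dist}_\infty(q\alpha,\mathbb Z^m)\ge c_0\,q^{-1/m}\qquad(q=1,2,\dots).\tag{15}$$
For $d=2$ there is no condition. Levels proportional to $0,1,\sqrt2$ are an example with $d=3$. Constants in this section may depend on $H$ and $\psi_0$.

**Theorem 3.** *For a badly approximable spectrum, all $\tau\ge1$ and all sufficiently small $\epsilon>0$,*
$$N_{\rm chain}\asymp\min\big\{\tau^2/\epsilon,\ (\tau/\epsilon)^{2-2/d}\big\}.$$
*For almost every $\alpha$ and every $\zeta>0$, both bounds hold up to an additional factor $C_\zeta(\tau/\epsilon)^\zeta$.*

### A. A chain built from almost closed orbits

First take a line of $\lceil r\tau\rceil+1$ states, traversed at rate $r$, and label state $n$ by $\rho_{\min\{n/r,\tau\}}$. The number of jumps is a truncated Poisson variable, so Eq. (13) bounds the error by $\Delta E^2\tau/r$. This gives $N=O(\tau^2/\epsilon)$.

For $d=2$ the orbit has period one. A cycle of $r$ states, traversed at rate $r$ with labels $\rho_{n/r}$, has the same error bound. This gives $N=O(\tau/\epsilon)$.

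For $d\ge3$ we use several cycles whose closing errors cancel on average. Let $\ell\ge1$ and $\gamma=c_0\ell^{-1/m}$. The lattice
$$\{(q,\,q\alpha-z):q\in\mathbb Z,\ z\in\mathbb Z^m\}$$
has covolume one. By Eq. (15), it has no non-zero point in the interior of the box $\mathcal B=[-\ell,\ell]\times[-\gamma,\gamma]^m$.

Its successive minima with respect to $\mathcal B$ are therefore at least one. By Minkowski's second theorem [19], their product is at most $2^{m+1}/\mathrm{vol}\,\mathcal B=1/(\ell\gamma^m)$. So $\mathcal B/(\ell\gamma^m)$ contains $m+1$ independent lattice vectors. Rounding coordinates with respect to these vectors shows that every translate of $R\mathcal B$ contains a lattice point, where
$$R=\frac{m+1}{2\ell\gamma^m}=\frac{m+1}{2c_0^m}\ge1.$$

Apply this to the $2^m$ translates centered at $(2R\ell,\pm R\gamma,\dots,\pm R\gamma)$. We obtain integers $q_i\in[R\ell,3R\ell]$ and vectors $\xi_i\equiv q_i\alpha\pmod{\mathbb Z^m}$ with $\|\xi_i\|_\infty\le2R\gamma$, one in each closed orthant. No linear functional is positive on all the $\xi_i$. Hence there are probabilities $c_i$ with $\sum_ic_i\xi_i=0$.

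Fix an integer $r\ge2$. The chain has states $(i,n)$ with $0\le n<rq_i$, labeled by $\rho_{n/r}$. It advances along branch $i$ at rate $r$. Initially, and whenever it leaves the end of a branch, it enters $(i',0)$ with probability $c_{i'}$.

The number of jumps $n_t$ is Poisson with mean $rt$ and is independent of the branch sequence $i_1,i_2,\dots$. The number of completed branches satisfies $l_t\le n_t/(r\ell)$. Modulo $2\pi$, the phase of level $j$ in the current label is in error by
$$\theta_j=\omega_j\Big(\frac{n_t}r-t\Big)-2\pi\sum_{l\le l_t}(\xi_{i_l})_j,$$
where the sum is absent for $j=0,1$. As in Eq. (13), the infidelity of the label is at most $\sum_j|a_j|^2\theta_j^2$.

Condition on $n_t$ and apply Doob's maximal inequality to the partial sums of the centered vectors $\xi_{i_l}$. This gives
$$\mathbb E\,\theta_j^2\le C\Big(\frac\tau r+\frac{\tau R^2\gamma^2}{\ell}\Big)\le C'\Big(\frac\tau r+\frac{\tau}{\ell^{1+2/m}}\Big).\tag{16}$$
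Error $\epsilon$ is reached with $r=O(\tau/\epsilon)$ and $\ell=O((\tau/\epsilon)^{1-2/d})$. The number of states is at most $2^m\cdot3R\ell r=O((\tau/\epsilon)^{2-2/d})$.

### B. No chain does better

Consider any chain satisfying Eq. (4). Let $\sigma(x)$ be its mean label when the current state is $x$. This function may also depend on $X_0$, which we carry along as a fixed parameter. With $\|\cdot\|$ the Hilbert–Schmidt norm, Eq. (4) gives
$$\mathbb E\|\sigma(X_t)-\rho_t\|^2\le2\epsilon.$$

*Step 1: a martingale in the rotating frame.* Write $\mathcal V_tA=e^{iHt}Ae^{-iHt}$, and define
$$G_u(x)=\mathcal V_u\sum_y(e^{uL})_{xy}\sigma(y),\qquad g(x)=\frac2\tau\int_0^{\tau/2}G_u(x)\,du,\qquad Y_t=\mathcal V_t\,g(X_t).$$
For $t,u\le\tau/2$, the matrix $\mathcal V_tG_u(X_t)$ is the conditional expectation of $\mathcal V_{t+u}\sigma(X_{t+u})$ given the past up to $t$. It is therefore within $\sqrt{2\epsilon}$ of $\rho_0$ in $L^2$. The same holds for $Y_t$.

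Since $\partial_uG_u=LG_u+i[H,G_u]$, Dynkin's formula gives
$$Y_t=Y_0+M_t+\int_0^tD_{t'}\,dt',\qquad D_t=\frac2\tau\,\mathcal V_t\big(G_{\tau/2}-G_0\big)(X_t).$$
Here $M$ is a martingale with $M_0=0$ and the same jumps as $Y$. The $L^2$ norm of $D_t$ is at most $4\sqrt{2\epsilon}/\tau$. Consequently $\mathbb E\|M_{\tau/2}\|^2\le32\epsilon$.

*Step 2: one accurate trajectory.* Fix $s\in[1/2,\tau/2]$ and put $v=\epsilon s/\tau$. The interval $[0,\tau/2]$ contains at least $\tau/4s$ non-overlapping intervals of length $s$. Martingale increments are orthogonal, so one of them, $I=[u,u+s]$, satisfies
$$\mathbb E\sum_{\text{jumps in }I}\|\Delta Y\|^2=\mathbb E\|M_{u+s}-M_u\|^2\le128v.$$
By Doob's inequality and the bound on $D_t$, the $L^2$ norm of $\sup_{t\in I}\|Y_t-Y_u\|$ is at most $2\sqrt{128v}+4\sqrt v\le27\sqrt v$.

By Markov's inequality, each of the following bounds fails with probability at most $1/4$:
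$$\|Y_u-\rho_0\|\le2\sqrt{2\epsilon},\qquad\sup_{t\in I}\|Y_t-Y_u\|\le54\sqrt v,\qquad\sum_{\text{jumps in }I}\|\Delta Y\|^2\le512v.$$
Fix a trajectory that satisfies all three.

Let $\kappa=\min_{j\ge1}|a_0a_j|$. For small $\epsilon$, $j\ge1$ and $t\in I$, the number $\langle0|Y_t|j\rangle$ stays in the disc of radius $\kappa/2$ about $\langle0|\rho_0|j\rangle$. On that disc a branch of the argument is $(2/\kappa)$-Lipschitz. Define
$$\phi_j(t)=\omega_jt+\arg\langle0|Y_t|j\rangle.$$
This is an argument of $\langle0|g(X_t)|j\rangle$. For $t,t'\in I$ it satisfies
$$|\phi_j(t')-\phi_j(t)-\omega_j(t'-t)|\le\frac{216\sqrt v}\kappa,\qquad\sum_{\text{jumps in }I}(\Delta\phi_1)^2\le\frac{2048v}{\kappa^2}.\tag{17}$$
Since $v\le\epsilon/2$, we may take $\epsilon$ small enough that $216\sqrt v/\kappa\le1$.

*Step 3: the trajectory cannot wind and return.* Suppose $X_t=X_{t'}$ with $t<t'$ in $I$. Then every difference $\phi_j(t')-\phi_j(t)$ is a multiple of $2\pi$. Write $\phi_1(t')-\phi_1(t)=2\pi q$. Equation (17) implies
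$$0\le q<2s,\qquad\mathrm{dist}_\infty(q\alpha,\mathbb Z^m)\le C\sqrt{\epsilon s/\tau}.\tag{18}$$
For $d=2$ take $s=1/2$. For $d\ge3$ take
$$s=\max\Big\{\tfrac12,\ \min\big\{\tfrac\tau2,\ c\,(\tau/\epsilon)^{1-2/d}\big\}\Big\}.$$
If $s=1/2$, then $q=0$. Otherwise, a small enough $c$ ensures $C\sqrt{\epsilon s/\tau}<c_0(2s)^{-1/m}$. Equations (15) and (18) then force $q=0$ as well. Along this trajectory, the real number $\phi_1(t)$ therefore depends only on the state $X_t$.

*Step 4: erasing loops.* Erase the loops of the trajectory on $I$. At most $N-1$ of its jumps remain. By Step 3, their increments of $\phi_1$ still sum to
$$\phi_1(u+s)-\phi_1(u)\ge2\pi s-1\ge4s.$$
The Cauchy–Schwarz inequality and Eq. (17) give $16s^2\le2048Nv/\kappa^2$. Thus
$$N\ge\frac{\kappa^2}{128}\,\frac{s\tau}{\epsilon}.$$
With our choice of $s$, this is the lower bound of Theorem 3.

### C. Almost every spectrum

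Let $d\ge3$. By the Borel–Cantelli lemma, almost every $\alpha$ satisfies Eq. (15) with exponent $(1+\zeta)/m$ in place of $1/m$, for every $\zeta>0$ and a suitable $c_0$.

In Sec. VI A, take $\gamma=c_0\ell^{-(1+\zeta)/m}$. Then $R=O(\ell^\zeta)$, and the last term of Eq. (16) gains at most a factor $\ell^{2\zeta}$. In Sec. VI B, Eq. (18) forces $q=0$ whenever $s^{1+2(1+\zeta)/m}\le c\,\tau/\epsilon$. Both exponents change by $O(\zeta)$, and $\zeta$ is arbitrary. This completes the proof of Theorem 3. ∎

## VII. Discussion

### A. Summary of main points

(i) The circular model of Ref. [2] can follow real-time evolution to any accuracy while keeping all weights non-negative. Theorem 2 fixes the required number of states up to an absolute constant, independently of the dimension.

(ii) The observer's factor gives a provable advantage. For a qubit it improves the dependence on the error from $1/\epsilon$ to $1/\sqrt\epsilon$. For levels proportional to $0,1,\sqrt2$ it also improves the dependence on time from $\tau^{4/3}$ to $\tau$. For badly approximable spectra and $1\le\tau\le\epsilon^{-(d-2)/2}$, we have $N_{\rm chain}\asymp N_{\rm ring}^2$. This is the quadratic gap that also separates classical from quantum clocks [11].

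(iii) No finite ring reproduces a non-stationary pure solution of Eq. (1) exactly, since the lower bound diverges as $\epsilon\to0$. This includes any pair of finite sub-observers whose joint statistics have the form of Eq. (3). Theorem 1 restricts observable probabilities as well. A ring that matches a full-contrast Rabi signal within a fixed error below $1/2$ can do so for only $O(N)$ periods.

### B. Scope and open questions

The constructions simulate quantum evolution, and the quantum states enter through the labels $\sigma_b$. They do not explain why nature uses Hilbert space or the Born rule.

The advantage of the ring comes from conditioning on its closure, which is a rare event. For the ring in Eq. (14), $Z(\tau)\le n\,e^{-\beta\tau^2/2}$. We have not determined the trade-off between this rarity and the number of states.

Finally, our lower bound for chains concerns models that output the state. We do not know whether the exponent $2-2/d$ persists when only measurement probabilities must be matched. Hamiltonians that the experimenter varies during the run are also outside the present results.

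## Appendix: Proofs of the lemmas in Sec. IV

### 1. Limited growth

Yao's theorem [15, 16] states the following. If $f$ is the density of the absorption time of a continuous-time Markov chain with $n$ transient states, then $f(t)/t^{n-1}$ is non-increasing for $t>0$.

Suppose first that $L_S$ is irreducible. Fix $x,y\in S$ and $z>\mu(S)$. The vector $v=(z-L_S)^{-1}e_y$ is strictly positive. With $D=\mathrm{diag}(v)$, the matrix $T=D^{-1}(L_S-z)D$ has non-negative off-diagonal entries and satisfies $T\mathbf 1=-e_y/v_y$.

Thus $T$ generates a transient chain that is absorbed only from $y$. Started at $x$, its absorption time has density
$$f(t)=(e^{tT})_{xy}/v_y=e^{-zt}F_S(t)_{xy}/v_x.$$
Apply Yao's theorem and let $z\downarrow\mu(S)$. This proves the first inequality of Lemma 1. The reducible case follows by adding a small positive number to the off-diagonal entries and taking the limit.

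For the second inequality, take one copy of $S\setminus y$ and one copy of $S$. Paths move in the first copy until they jump to $y$, and in the second copy afterwards. Paths that start at $y$ start in the second copy.

The resulting matrix has size $2n-1$ and is block triangular, with diagonal blocks $L_{S\setminus y}$ and $L_S$. The largest real part of its eigenvalues is $\mu(S)$. The entries of $F_S^y(t)$ on $S\times S$ are entries of its exponential, so the first inequality applies. ∎

### 2. Weight of closed paths

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $L_S$, and write $\mu=\mu(S)$. The upper bound follows from $\mathrm{Tr}\,F_S(t)=\sum_je^{\lambda_jt}$. The lower bound is trivial at $t=0$.

Turán's second main theorem [17, Ch. 5] implies that, if $\max_j|z_j|=1$, then
$$\max_{n<\nu\le2n}\Big|\sum_{j=1}^nz_j^\nu\Big|\ge(16e)^{-n},$$
where $\nu$ ranges over integers. For $t>0$ take $z_j=e^{(\lambda_j-\mu)t/n}$. Since the trace is non-negative, some $t'\in(t,2t]$ satisfies
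$$e^{-\mu t'}\,\mathrm{Tr}\,F_S(t')\ge(16e)^{-n}.$$
Lemma 1 transfers this bound from $t'$ to $t$, losing at most a factor $2^n$. ∎

### 3. Inserting closed paths

Let $G(t)=F_S(t)_{yy}$. Cut each path that visits $y$ at its first and last times in $y$. The weights of the two outer pieces, combined with $O$, define a non-negative measure $\nu$ on their total duration. Therefore
$$Z^y_S(t)=\int_{[0,t]}G(t-u)\,\nu(du).\tag{A1}$$
Equation (5) follows from $G(s+w)\ge G(s)G(w)$.

For large $z$, Cramer's rule gives the Laplace transform
$$\hat G(z)=\frac{\det(z-L_{S\setminus y})}{\det(z-L_S)}.$$
Its logarithmic derivative is
$$-\frac{\hat G'(z)}{\hat G(z)}=\mathrm{Tr}(z-L_S)^{-1}-\mathrm{Tr}(z-L_{S\setminus y})^{-1}=\hat k^y_S(z).$$
Hence $tG(t)=(k_S^y*G)(t)$. Together with Eq. (A1), this gives
$$tZ^y_S(t)\ge\int_{[0,t]}(t-u)G(t-u)\,\nu(du)=(k^y_S*Z^y_S)(t),$$
which is Eq. (6). ∎
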